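\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\E{\mathbb E}\def\PP{\mathbb P}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cT{\mathcal T}
\def\ba{{\boldsymbol\alpha}}\def\bg{{\boldsymbol\gamma}}
\def\eps{\varepsilon}\def\tet{\theta}\def\lam{\lambda}\def\Lam{\Lambda}
\def\av#1{\langle #1\rangle}

\begin{document}
\title[The exceptional set in Gallagher's theorem]{The exceptional set in the inhomogeneous fibre version of Gallagher's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Technau proved an inhomogeneous version of Gallagher's theorem for almost all points of a diophantine vertical line. On a larger class of lines, we show that the points with no solution up to a given height have measure exponentially small in the partial sum of Gallagher's series, suitably truncated. The exceptional set is therefore null for Hausdorff measures finer than Lebesgue measure, simultaneously for uncountable families of shifts. On typical lines our exponent has the correct order, and we obtain a zero--infinity law for the Hausdorff measures of the multiplicatively badly approximable points.
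\end{abstract}
\maketitle

\section{Introduction}

This paper is about the size of exceptional sets in multiplicative diophantine approximation. Littlewood's conjecture predicts that $\liminf n\|n\alpha_1\|\,\|n\alpha_2\|=0$ for every pair of reals, where $\|\cdot\|$ is the distance to $\Z$. Much more is known for typical vectors, even in the presence of shifts. Let $k\ge2$, and consider the inequality
\begin{equation}\label{main}
\|n\alpha_1-\gamma_1\|\cdots\|n\alpha_k-\gamma_k\|<\psi(n).
\end{equation}

\subsubsection*{Gallagher's theorem on fibres}
Gallagher \cite{Gal} showed that if the shifts vanish, $\psi$ is non-increasing, and
\begin{equation}\label{div}
\sum_{n\ge1}\psi(n)(\log n)^{k-1}=\infty,
\end{equation}
then \eqref{main} has infinitely many solutions for almost all $(\alpha_1,\dots,\alpha_k)$. Refinements in which $\ba=(\alpha_1,\dots,\alpha_{k-1})$ is fixed were developed in \cite{BHV,Cho,CT19}, and led to the following result. In it, $\omega^\times(\ba)$ is the supremum of the $w$ such that $\prod_{i<k}\|n\alpha_i\|<n^{-w}$ infinitely often.

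\begin{thm}[Chow--Technau {\cite[Theorem 1.8]{CT}}]\label{CTthm}
Assume that $\omega^\times(\ba)<(k-1)/(k-2)$, the right hand side being $\infty$ if $k=2$. Let $\bg\in\R^k$, and let $\psi$ be non-increasing and satisfy \eqref{div}. Then \eqref{main} has infinitely many solutions for almost all $\alpha_k$.
\end{thm}

Related statements are due to Yu \cite{Yu} and to Li, Tan, and Zhou \cite{LTZ}. The recently announced proof of the weak inhomogeneous Duffin--Schaeffer conjecture \cite{OAI} reduces assertions of this kind to the divergence of a series. We shall not use it.

\subsubsection*{Exceptional sets}
Theorem \ref{CTthm} leaves two questions open. The first is how small its null set is. Hausdorff dimension is too coarse to answer this. The exceptions to Littlewood's conjecture have dimension zero \cite{EKL}, but Badziahin \cite{Bad}, improving on Bugeaud and Moshchevitin \cite{BM}, obtained full dimension already for $\psi(n)=\eps/(n\log n\log\log n)$, on taking the union over $\eps>0$. See \cite{Mos,FK} for inhomogeneous and higher-dimensional constructions.

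The second is how the null set depends on $\bg$. Shapira \cite{Sha} and Gorodnik--Vishe \cite{GV} treated all shifts at once for almost all pairs, and Hauke, Shubin, Stefanescu, and Zafeiropoulos \cite{HSSZ} studied uniformity in one shift on fibres. These results concern functions $\psi$ much larger than \eqref{div} requires.

\subsection{Main results}

We call $\ba\in\R^{k-1}$ \emph{diophantine} if there exists $w$ such that
\begin{equation}\label{dio}
\|j\cdot\ba\|\gg|j|^{-w}\qquad(0\ne j\in\Z^{k-1}).
\end{equation}
The hypothesis of Theorem \ref{CTthm} implies this. Indeed, if $k\ge3$ and \eqref{dio} fails for every $w$, then Khintchine's transference principle shows that the simultaneous exponent of $\ba$ is at least $1/(k-2)$. The two conditions agree for $k=2$, whilst for $k\ge3$ a diophantine vector can have $\omega^\times$ arbitrarily large.

Let $\cF(N_0,N)$ be the set of $\alpha_k\in[0,1]$ for which \eqref{main} has no solution with $N_0<n\le N$. Write $\mu$ for Lebesgue measure, and put
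\[
\Sigma(N)=\sum_{n\le N}\min\bigl(\psi(n)(\log n)^{k-1},\,1/n\bigr).
\]

\begin{thm}[An exponential form of Gallagher's theorem on vertical lines]\label{A}
Let $\ba$ be diophantine. There exist $c,C>0$, depending only on $\ba$, such that
\[
\mu(\cF(N_0,N))\le C\exp\bigl(-c(\Sigma(N)-\Sigma(N_0))\bigr)
\]
for all $\bg\in\R^k$, all non-increasing $\psi:\N\to[0,\infty)$, and all $N\ge N_0\ge1$.
\end{thm}

Condition \eqref{div} implies that $\Sigma(N)\to\infty$. For if the minimum equals $1/n$, then the terms with indices in $[n/2,n]$ contribute $\gg1$. So Theorem \ref{A} contains Theorem \ref{CTthm}. Without the truncation at $1/n$, the bound would imply Littlewood's conjecture on the line, since a counterexample gives an interval of length $N^{-3}$ in $\cF(N_0,N)$ for $\psi(n)=\eps/n$.

For $f:(0,1)\to(0,\infty)$, let $\cH^f$ be the Hausdorff measure in which an open ball of radius $r$ has weight $f(r)$. The next result addresses both of the questions above, for every $\psi$ allowed in Theorem \ref{CTthm}.

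\begin{thm}[Finer measures, and many shifts at once]\label{B}
Let $\ba$ be diophantine, let $\psi$ be non-increasing and satisfy \eqref{div}, and put $G(r)=\exp(\frac c3\Sigma(r^{-1/3}))$. Let $E\subseteq\R^k$ satisfy $\cH^{1/G}(E)<\infty$. Then for all $\alpha_k$ outside a set of $\cH^{rG(r)}$-measure zero, and all $\bg\in E$, the inequality \eqref{main} has infinitely many solutions.
\end{thm}

To discuss sharpness, let $\xi:\N\to[1,\infty)$ be non-decreasing, and take
\begin{equation}\label{xi}
\psi(n)=\frac1{n(\log n)^{k-1}\xi(n)},\qquad
\sum_n\frac1{n\xi(n)}=\infty,\qquad \sum_n\frac1{n\xi(n)\log n}<\infty.
\end{equation}
Define
\[
\mathrm{Mad}(\psi)=\Bigl\{\alpha_k\in[0,1]:\liminf_{n\to\infty}\psi(n)^{-1}\prod_{i\le k}\|n\alpha_i-\gamma_i\|>0\Bigr\}.
\]
The two conditions in \eqref{xi} describe the whole non-trivial range. For almost all $\ba$, this set has full measure if the first series converges, and is empty if the second diverges; apply \cite[Corollary 1.11]{CT} in dimensions $k$ and $k-1$, or Sz\"usz's theorem \cite{Szu} in dimension one.

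\begin{thm}[A zero--infinity law]\label{C}
Assume \eqref{xi}. The following hold for almost all $(\ba,\gamma_1,\dots,\gamma_{k-1})$ and every $\gamma_k$.

(i) If $N_0$ is fixed and large, then $-\ln\mu(\cF(N_0,N))\asymp\Sigma(N)$ as $N\to\infty$.

(ii) For every $f$,
\[
\cH^f(\mathrm{Mad}(\psi))=\begin{cases}\infty,&\text{if }\displaystyle\liminf_{r\to0}\frac{\ln(f(r)/r)}{\Sigma(1/r)}>0,\\ 0,&\text{otherwise.}\end{cases}
\]
They also hold whenever $k=2$, $\alpha_1$ is badly approximable, and $\gamma_1=0$. If $\sum_n\log\log n/(n\xi(n)\log n)<\infty$, then for every fixed $\bg$ they hold for almost all $\ba$.
\end{thm}

\begin{cor}
Let $\bg\in\R^k$, $k-1<a\le k$, and $\psi(n)=1/(n(\log n)^a)$. For almost all $\ba$, we have $\cH^f(\mathrm{Mad}(\psi))>0$ if and only if, for some $\kappa>0$ and all small $r$,
\[
f(r)\ge\begin{cases} r\exp(\kappa(\log 1/r)^{k-a}),&\text{if } a<k,\\ r(\log1/r)^\kappa,&\text{if } a=k.\end{cases}
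\]
\end{cor}

\subsection{Key ideas}

Theorem \ref{CTthm} is proved by the second moment method, which cannot by itself give an exponential bound. We use entropy instead. Suppose at first that all $k$ coordinates vary, and choose a uniformly random point with no solutions. If these points have measure $e^{-D}$, then the conditional mutual informations between blocks of digits of $\alpha_1$ and blocks of digits of $\alpha_2$ add up to at most $D$. We show that the solutions belonging to one pair of blocks form a quasirandom bipartite graph, whatever the shift. Avoiding such a graph costs mutual information comparable to its density, and this bounds $D$ from below. The argument is a finitary relative of the product structure of Einsiedler and Katok \cite{EK}, and the bookkeeping recalls Tao's entropy decrement \cite{Tao}.

On a vertical line only $\alpha_k$ varies. We prove that the associated random affine lattice nevertheless has a nearly invariant distribution under small changes of $\ba$. The nearest precedents for this step are the equidistribution theorems of Str\"ombergsson \cite{Str} and Chow--Yang \cite{CY}. The lower bounds use the method of Peres and Schlag \cite{PS}, which was brought to multiplicative problems in \cite{BM,Mos}.

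\subsection{Open problems}

We do not determine the optimal constants in Theorem \ref{C}(i), and we expect them to depend on whether $\bg$ is rational. We have no converse to the condition on $E$ in Theorem \ref{B}. It would also be desirable to remove the factor $\log\log n$ from the last sentence of Theorem \ref{C}.

\subsection{Organisation and notation}

Section 2 collects tools, and Section 3 contains the entropy argument. Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{C} in Section 5.

We put $d=k+1$, $\log x=\max(\ln x,1)$, and $e(x)=e^{2\pi ix}$. Vectors carry the supremum norm, and $\av{F}_W$ is the Lebesgue average of $F$ over $W$. In Sections 2 and 3 constants depend only on $k$ and on fixed smooth functions; in Section 4 they may also depend on $\ba$. The letters $c$ and $C$ denote small and large positive constants whose values may change.

\section{Preliminaries}

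\subsection{Grids}

Let $X$ be the space of unimodular lattices in $\R^d$, with Haar probability measure $\PP$ and expectation $\E$. A \emph{grid} $y$ is a translate of a lattice $\pi(y)\in X$. Fix right-invariant Riemannian metrics on $\mathrm{SL}_d(\R)$ and $\mathrm{SL}_d(\R)\ltimes\R^d$. For a set $F$ of lattices or of grids, $F^\rho$ is the union of the sets $gF$ with $\mathrm{dist}(g,1)<\rho$. Note that $(X\setminus F^\rho)^\rho\subseteq X\setminus F$ for $F\subseteq X$.

Coordinates in $\R^d$ are indexed by $0,\dots,k$. For $\tet\in\R^k$ and $t\in\Z^d$, put
\begin{gather*}
u(\tet)x=(x_0,x_1+\tet_1x_0,\dots,x_k+\tet_kx_0),\qquad a_t=\mathrm{diag}(2^{t_0},\dots,2^{t_k}),\\
\eps_t=2^{-t_0-\dots-t_k},\qquad v_l(t)=t_l-t_0,\qquad g_\tau=\mathrm{diag}(2^{-k\tau/d},2^{\tau/d},\dots,2^{\tau/d}).
\end{gather*}
Conjugating $u(\tet)$ by $a_t$ multiplies $\tet_l$ by $2^{v_l(t)}$, and conjugating by $g_\tau$ multiplies it by $2^\tau$. For $\cT\subset\Z^d$ and $n\in\N$, let
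\[
\Omega_n(\cT)=\bigcup_{t\in\cT}a_t^{-1}[1/n,2n]^d.
\]
An affine map whose conjugates by the $a_t$ are all close to the identity sends $\Omega_n$ into $\Omega_{n+1}$, for $n\le4$.

\subsection{Geometry of numbers}

Since $d\ge3$, the formulae of Siegel and Rogers \cite{Rog} give, for non-negative measurable $F$,
\begin{equation}\label{SR}
\begin{aligned}
\E\sum_{m\in\Lam\setminus0}F(m)&=\int F,\\
\E\sum_{m,m'\in\Lam\setminus0}F(m,m')&\le\iint F+\sum_{a,b\in\Z\setminus0}\int F(am,bm)\,dm.
\end{aligned}
\end{equation}
The double integral is the contribution of the linearly independent pairs. In particular, a box $B$ centred at $0$ of volume $V\ge1$ satisfies
\begin{equation}\label{sec}
\E\,\#(\Lam\cap B)^2\ll V^2.
\end{equation}
Passing to the dual lattice preserves $\PP$. We also need Khintchine's theorem \cite[Section XI.3]{Cas} that, for any lattice $\cL\subset\R^n$ and $z\in\R^n$,
\begin{equation}\label{trans}
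\mathrm{dist}(z,\cL)\ll_n\sup_{j\in\cL^*\setminus0}\|j\cdot z\|/|j|.
\end{equation}

\subsection{Mixing}

There is an $L^2$-Sobolev norm $\mathcal S$ on $X$ such that
\begin{equation}\label{mix}
\E\,\Phi(g_\tau\Lam)\Psi(\Lam)=\E\Phi\,\E\Psi+O(2^{-c\tau}\mathcal S(\Phi)\mathcal S(\Psi))\qquad(\tau\ge0);
\end{equation}
see \cite[Section 2.4]{KM}. The first part of the next lemma is Margulis's thickening argument. The second adapts the expander walk bound of \cite{AKS}.

\begin{lemma}\label{visits}
There exists $C$ such that the following hold for small $\rho>0$ and Borel sets $F,F_j\subseteq X$.

(i) If $\tau\ge C\log(1/\rho)$ and $\Lam$ has no non-zero vector shorter than $\rho$, then
\[
\mu\{\tet\in[0,1]^k:g_\tau u(\tet)\Lam\in F\}\ll\PP(F^\rho)+\rho.
\]

(ii) If $r\le1/\rho$, $\tau_{j+1}-\tau_j\ge C\log(1/\rho)$, and $\PP(F_j^\rho)\le\sigma$ for all $j$, then
\[
\PP(g_{\tau_j}\Lam\in F_j\text{ for }1\le j\le r)\le(\sigma+\rho)^r.
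\]
\end{lemma}

\begin{proof}
(i) Take a smooth probability density on $\mathrm{SL}_d(\R)$, supported on the elements $pu(\tet)$ where $|\tet|\le2$ and $p$ preserves the $x_0$-axis and lies within $\rho^2$ of $1$. Arrange that its $\tet$-marginal is $\gg1$ on $[0,1]^k$. Let $\Psi$ be its image under $g\mapsto g\Lam$, which is at most $\rho^{-O(1)}$-to-one on the support. By convolution, choose $\Phi$ with $1_{F^{\rho/3}}\le\Phi\le1_{F^\rho}$. Both Sobolev norms can be taken to be $\rho^{-O(1)}$. As $g_\tau pg_\tau^{-1}=1+O(\rho^2)$, the claim follows from \eqref{mix}.

(ii) Put $b_j=g_{\tau_{j+1}-\tau_j}$. Let $\Lam_1$ have law $\PP$, and set $\Lam_{j+1}=p_j'b_jp_j\Lam_j$. Here the $p_j,p_j'$ are independent, and their law is a smooth bump on the ball of radius $\rho^3$. By \eqref{mix}, each transition operator is within $\rho$, in operator norm on $L^2(X)$, of the projection onto the constants. After multiplying on either side by the indicators of $F_j^\rho$ and $F_{j+1}^\rho$, its norm is at most $\sigma+\rho$. Hence $\Lam_j\in F_j^\rho$ for all $j$ with probability at most $(\sigma+\rho)^r$.

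It now suffices to find, for each choice of the $p_j,p_j'$, elements $h_j$ within $\rho$ of $1$ such that $h_{j+1}p_j'b_jp_j=b_jh_j$. For then $h_j\Lam_j=g_{\tau_j-\tau_1}h_1\Lam_1$, and $h_1\Lam_1$ has law $\PP$. With $h_j=\exp(Y_j)p_j$, the equations become
\[
b_jY_jb_j^{-1}-Y_{j+1}=e_j(Y_{j+1}),
\]
where $e_j$ is continuous and $O(\rho^3)$ near $0$. For prescribed right hand sides, solve backwards from $Y_r=0$ in the entries expanded by $g_\tau$, and forwards from $Y_1=0$ in the other entries. This solution is linear in the data and has size $O(r\rho^3)=O(\rho^2)$. Brouwer's fixed point theorem completes the proof.
\end{proof}

\subsection{Entropy}

Write $D(\nu\|\nu')=\int\ln(d\nu/d\nu')\,d\nu$ for the relative entropy of probability measures. We use the chain rule, and the following consequences of passing to the partition generated by an event $A$:
\begin{equation}\label{ent}
\nu(A)\ln\frac1{\nu'(A)}\le D(\nu\|\nu')+1,\qquad
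\nu(A)=0\ \Longrightarrow\ D(\nu\|\nu')\ge\nu'(A).
\end{equation}

\section{An exponential estimate for grids}

Our goal in this section is the following. Put $\delta=1/(400d)$.

\begin{prop}\label{key}
Let $R$ be large, and suppose that every $t\in\cT\subset\Z^d$ satisfies
\[
R^{-d}\le\eps_t\le R^{1-k},\qquad R\le v_l(t)\le2R\quad(1\le l\le k).
\]
Put $\lam=\sum_{t\in\cT}\eps_t$. Then there is a set $\cG\subseteq X$, with $\PP(X\setminus\cG)\ll R^{-\delta/2}e^{-c\lam}$, such that for every grid $y$,
\[
\mu\{\tet\in[0,1]^k:\ u(\tet)\pi(y)\in\cG^{2^{-3R}},\ u(\tet)y\cap\Omega_3(\cT)=\emptyset\}\le e^{-c\lam}.
\]
\end{prop}

Let $\chi(x)=\prod_i\chi_i(x_i)\ge0$ be smooth and compactly supported, with $\chi_0$ supported in $[1/2,3]$, and put $S_t(y)=\sum_{x\in y}\chi(a_tx)$. Given $w_1,\dots,w_k>0$, let
\[
W=[-w_1,w_1]\times[-w_2,w_2]\times\{0\}^{k-2},
\]
equipped with planar measure. Below, $\sup_y$ ranges over the translates of the random lattice $\Lam$, and $f_1=f_1(\tet_1)$, $f_2=f_2(\tet_2)$ are measurable functions with values in $[0,1]$. Fix a Schwartz function $\varpi\ge1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$.

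\subsection{A bilinear estimate}

\begin{lemma}\label{bil}
There exists $\kappa>0$ such that if $L$ is large, $L^{-\kappa}\le\eps_t\le1$, and $w_l2^{v_l(t)}\ge L$ for $l=1,2$, then
\[
\E\sup_{y,f_1,f_2}\Bigl|\Bigl\langle f_1f_2\Bigl(S_t(u(\tet)y)-\eps_t\int\chi\Bigr)\Bigr\rangle_W\Bigr|\ll L^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $P=L^\kappa$. Exponents written $O(1)$ do not depend on $\kappa$. Rescale $\tet_l$ by $2^{v_l(t)}$ and cut the window into squares. By invariance of $\PP$, it suffices to treat the square $[0,L]^2$. Let $\cM$ be the dual of $a_t\Lam$, which has covolume $\eps_t$. Poisson summation turns the bracket into
\[
\eps_t\sum_{m\in\cM\setminus0}c_m\hat\chi(m_0-m_1\tet_1-m_2\tet_2,m_1,\dots,m_k),\qquad|c_m|=1.
\]
The shift enters only through the $c_m$, which we allow to be arbitrary.

\underline{Step 1: Discarding frequencies}

Let $\cM_0$ consist of the $m\in\cM$ with $|m_0|\le3PL$, $|m_i|\le P$ for $i\ge1$, and $|m_1|,|m_2|\ge1/P$. By \eqref{SR}, the other terms have total expected mean modulus $O(1/P)$. Each term with $m\in\cM_0$ has mean modulus $O(P/L)$.

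Attach to $m\in\cM_0$ the affine map $A_m(z)=(m_0/L-m_1z)/m_2$. We compare such maps coefficientwise, and put $\Delta=P^7/L$. By \eqref{SR}, the expected number of pairs in $\cM_0$ with $|A_m-A_{m'}|\le2\Delta$ is at most $P^{O(1)}(L^2\Delta^2+L)\le P^{O(1)}L$. Discard every $m$ lying in more than $P^{C_1}$ such pairs. If $C_1$ is large then this costs $O(1/P)$ in expectation. Let $\cM_1$ be the set of remaining frequencies, and $K(\tet_1,\tet_2)$ the remaining sum.

Let $\cM'$ be obtained from $\cM$ by dividing the zeroth coordinate by $L$. It is a Haar random lattice dilated by $(\eps_t/L)^{1/d}$. Let $\mathcal K$ be the event that it has a fundamental domain of diameter at most $L^{-1/(2d)}$. By \eqref{trans} and \eqref{SR}, this fails with probability $O(L^{-1/2})$. By Cauchy--Schwarz and \eqref{sec}, the complement of $\mathcal K$ contributes at most $P^{O(1)}L^{-1/4}$. On $\mathcal K$, the lattice $\cM'$ has at most $P^{O(1)}L$ points of norm $O(P)$.

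\underline{Step 2: Four-cycles}

Two applications of Cauchy--Schwarz give
\begin{equation}\label{cyc}
|\av{f_1f_2K}_{[0,L]^2}|^4\ll L^{-4}\sum_{m^1,\dots,m^4\in\cM_1}|J(m^1,\dots,m^4)|,
\end{equation}
where, with $F_i(\tet_1,\tet_2)=\hat\chi_0(m^i_0-m^i_1\tet_1-m^i_2\tet_2)$, the quantity $J$ is the integral of
\[
F_1(\tet_1,\tet_2)\overline{F_2(\tet_1',\tet_2)}F_3(\tet_1',\tet_2')\overline{F_4(\tet_1,\tet_2')}
\]
against the weight $\varpi(\cdot/L)$ in each of the four variables. Integrating successively gives $J\ll P^3L$.

Expand each $\hat\chi_0$ as a Fourier integral. We find that $J=0$ unless there are $s_i\in[1/2,3]$ for which
\[
s_1m_1^1-s_4m_1^4,\quad s_1m_2^1-s_2m_2^2,\quad s_2m_1^2-s_3m_1^3,\quad s_3m_2^3-s_4m_2^4
\]
are all $O(1/L)$. In that case the slopes of $A_{m^4}$ and $A_{m^3}A_{m^2}^{-1}A_{m^1}$ differ by $O(P^3/L)$. By rapid decay, $J\ll L^{-10}$ unless there is a point of norm at most $PL$ at which all four arguments of $\hat\chi_0$ are at most $P$ in modulus. In that case the values of the same two maps at $\tet_1/L$ differ by $O(P^6/L)$. So we need only count quadruples satisfying
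\[
|A_{m^4}-A_{m^3}A_{m^2}^{-1}A_{m^1}|\le\Delta
\]
and the three analogous relations for $m^1,m^2,m^3$. Call these \emph{closed}.

\underline{Step 3: Counting closed quadruples}

Put $\bar m=(m_0/L,m_1,m_2)$ and $\sigma=P^{-C_2}$. Call a triple \emph{degenerate} if its vectors $\bar m$ have determinant at most $\sigma$ in modulus. On $\mathcal K$, a comparison of volumes shows that there are at most $P^{O(1)}\sigma L^3$ degenerate triples. By the construction of $\cM_1$, each lies in $O(P^{C_1})$ closed quadruples.

To count the other closed quadruples in expectation, we may replace $\cM'$ by $g\cM'$ and average over $g$ in a fixed small neighbourhood of $1$ in $\mathrm{SL}_3(\R)$, acting on $\bar m$. This preserves determinants. If $g\cM'\in\mathcal K$ for some such $g$, then there are at most $P^{O(1)}L^4$ quadruples to consider. Fix one having no degenerate triple. Then $\bar m^4=\sum_{i\le3}b_i\bar m^i$ with $|b_i|^{\pm1}\le(P/\sigma)^{O(1)}$.

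Let $h\in\mathrm{SL}_3(\R)$ have eigenvectors $\bar m^1,\bar m^2,\bar m^3$, with eigenvalues $h_i$ within $(\sigma/P)^C$ of $1$. Replacing $g$ by $gh$ leaves the first three affine maps unchanged. Closedness then forces $\sum h_ib_ig\bar m^i$ to lie within an angle $O(\Delta)$ of a fixed line. This holds for a proportion at most $(P/\sigma)^{O(1)}\Delta^2$ of the two-dimensional family of $h$. By Fubini's theorem and invariance of Haar measure, the same bound holds for the measure of those $g$ which make the quadruple closed.

So the expectation of \eqref{cyc} over $\mathcal K$ is at most $P^{C_1+O(1)}\sigma+(P/\sigma)^{O(1)}/L$. This is $O(P^{-4})$ if we choose $C_2$ large and then $\kappa$ small.
\end{proof}

\subsection{Overlap estimates}

\begin{lemma}\label{pair}
If $w_l2^{v_l(t)}\ge L$ and $w_l2^{v_l(t')}\ge L$ for $l=1,2$, then
\[
\E\sup_y\av{S_t(u(\tet)y)S_{t'}(u(\tet)y)}_W\ll\eps_t\eps_{t'}+(\eps_t\eps_{t'})^{1/2}2^{-|t-t'|/4}+1/L.
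\]
\end{lemma}

\begin{proof}
Majorise the average using the weight $\varpi(\tet_1/w_1)\varpi(\tet_2/w_2)/(w_1w_2)$. Poisson summation gives $S_t(u(\tet)y)=\sum_{m\in\Lam^*}c_mF_t(m,\tet)$, where $|c_m|=1$ and
\[
F_t(m,\tet)=\eps_t\hat\chi(a_t^{-1}u(-\tet)^{\top}m).
\]
We take absolute values after integrating each product in $\tet$. The pair $m=m'=0$ gives the first term.

As a function of $(\tet_1,\tet_2)$, the term $F_t(m,\tet)$ has its frequencies in the segment $[1/2,3]\cdot2^{-t_0}(m_1,m_2)$. The pair $(m,m')$ therefore contributes nothing unless $(2^{-t_1}m_1,2^{-t_2}m_2)$ lies within $O(1/L)$ of a line determined by $m'$. The integral of $|F_t(m,\tet)|$ over such $m$ is $O(1/L)$, and $\int|F_{t'}(m',\tet)|\,dm'\ll1$. By \eqref{SR} and symmetry, the independent pairs and the pairs with exactly one zero vector contribute $O(1/L)$.

The dependent pairs contribute at most a constant times
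\[
\eps_t\eps_{t'}\sum_{a,b\ge1}\prod_{i=0}^k\min\Bigl(\frac{2^{t_i}}a,\frac{2^{t_i'}}b\Bigr)
\le(\eps_t\eps_{t'})^{1/2}\sum_{a,b\ge1}(ab)^{-d/2}\bigl(ab\,2^{-|t-t'|}\bigr)^{1/4},
\]
and the series converges because $d\ge3$.
\end{proof}

\subsection{A single block}

From now on $R$ is large, $L=R^{10d/\kappa}$, and $\ell=\lceil\log_2(RL)\rceil\asymp\log R$.

\begin{lemma}\label{block}
Suppose that $\eps_t\ge R^{-d}$ and $w_l2^{v_l(t)}\ge2^\ell$ for all $t\in\cT$ and all $l$, and that $p=\sum_{t\in\cT}\eps_t\le R^{-1/2}$. Let $H_n(\tet)$ be the indicator of the event that $u(\tet)y$ meets $\Omega_n(\cT)$. Then, with probability at least $1-R^{-\delta}$, every translate $y$ of $\Lam$ satisfies
\begin{gather}
\av{f_1f_2H_1}_W\ge c_0p\av{f_1f_2}_W-pR^{-2\delta}\qquad\text{for all }f_1,f_2,\label{b1}\\
\bigl\langle\av{H_4(\tet+se_l)}_{|s|\le2w_l}^2\bigr\rangle_W\le p^2R^{2\delta}\qquad(1\le l\le k).\label{b2}
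\end{gather}
Here $c_0>0$ is a constant, and the $e_l$ are the standard basis vectors.
\end{lemma}

\begin{proof}
The contribution of one $t$ to the inner average in \eqref{b2} is $\ll\#(u(\tet)\Lam\cap B)/(w_l2^{v_l(t)})$, for a centred box $B$ of volume $\asymp\eps_tw_l2^{v_l(t)}\ge1$. To see this, count the grid points which can enter the target as $s$ varies, and take differences. By \eqref{sec} and the inequalities of Minkowski and Markov, \eqref{b2} fails with probability $O(R^{-2\delta})$.

For \eqref{b1}, choose functions $\chi^\pm$ as above. We take $\chi^-\le1$ non-zero and supported in $(1,2)^d$, and $\chi^+\ge1$ on $[1,2]\times[-2,2]^k$. Let $M$ be the number of points of $u(\tet)y$ in $\Omega_1$, and put
\[
Z=\sum_{t\in\cT}S_t^-(u(\tet)y)\le M.
\]
Let $n_0$ be a large constant, and suppose that $3\cdot2^n\le M<6\cdot2^n$ with $n\ge n_0$. We ignore the null set of lattices having a non-zero vector with $x_0=0$.

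\underline{Case 1: The $M$ points are collinear}

They lie in a progression with common difference $z\in u(\tet)\Lam$, where $z_0>0$. One of them, say $x\in a_t^{-1}[1,2]^d$, has at least $2^n$ of the others on each side. Then $x\pm2^nz$ have positive coordinates, so $|z_i|\le2^{1-n-t_i}$ for all $i$. With $t(n,j)=t+(n+j,n,\dots,n)$, it follows that
\[
Z\le Z_1:=6\sum_{t\in\cT}\sum_{n\ge n_0}\sum_{j\ge0}2^nS^+_{t(n,j)}(u(\tet)\Lam).
\]

\underline{Case 2: They are not collinear}

Put $2^h=R^{1/(8d)}$. Either two of the points belong to boxes with $|t-t'|>h$, or $u(\tet)\Lam$ has two independent vectors in $2^{h+1}a_t^{-1}[-1,1]^d$ for some $t\in\cT$. Let $Y$ be the indicator of this alternative. Since $\#\cT\le R^d$, Lemma \ref{pair} and \eqref{SR} give
\[
\E\sup_y\av{Y}_W\ll p2^{-h/5}+p^22^{2dh}+R^{2d}/L\ll pR^{-10\delta},\qquad\E\sup_y\av{Z^2}_W\ll p.
\]
Hence $\E\sup_y\av{ZY}_W\ll pR^{-5\delta}$.

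In all cases, then, $Z\le3\cdot2^{n_0}H_1+Z_1+ZY$. Multiply by $f_1f_2$ and average. As $\eps_{t(n,j)}=2^{-dn-j}\eps_t$, the terms of $Z_1$ with $2^{n+j}>R$ have total expectation $O(pR^{-1/2})$. Lemma \ref{bil} applies to the other terms of $Z_1$, and to $Z$. Thus
\[
3\cdot2^{n_0}\av{f_1f_2H_1}_W\ge\Bigl(\int\chi^--O(2^{-kn_0})\Bigr)p\av{f_1f_2}_W-\mathcal E(\Lam),
\]
where $\mathcal E\ge0$ and $\E\mathcal E\ll pR^{-5\delta}$. Choose $n_0$ large, and apply Markov's inequality.
\end{proof}

\subsection{Many blocks}

We now prove Proposition \ref{key}. Put $h=3\ell$, $J=\lceil2R/h\rceil$, and $\mathbf1=(1,\dots,1)$. For $o\in\{0,\dots,h-1\}^k$, define \emph{blocks}
\[
\cT_b=\{t\in\cT:v(t)\in o+hb+[\ell,2\ell)^k\}\qquad(b\in\{0,\dots,J-1\}^k),
\]
with weights $p_b=\sum_{t\in\cT_b}\eps_t$. For some $o$ the total weight is at least $3^{-k}\lam$, so we may assume that the blocks exhaust $\cT$. We ignore empty blocks. For a given $v$, the possible $\eps_t$ form a geometric progression, so
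\begin{equation}\label{pb}
p_b\ll J^{1-k}\log R.
\end{equation}
A \emph{cell of level $b$} is a dyadic box with sides $w_l=2^{-o_l-hb_l}$.

\underline{Step 1: Most blocks are regular}

Let $a^{(b)}$ be the positive diagonal matrix of determinant one, conjugation by which divides $\tet_l$ by $w_l$. Let $\cG_b$ be the image under $a^{(b)}$ of the set of lattices provided by Lemma \ref{block} for $\cT_b$. Put $\rho=R^{-C}$ with $C$ large, and
\[
V(\Lam)=\sum_{b:\ a^{(b)}\Lam\notin\cG_b^\rho}p_b,\qquad\cG=\{\Lam:V(\Lam)\le\lam/2\}.
\]
As $a^{(b+\mathbf1)}=g_ha^{(b)}$, we can split the indices $b$ into $M\ll J^{k-1}$ progressions, to all of whose subsets Lemma \ref{visits}(ii) applies with $\sigma=R^{-\delta}$. Use H\"older's inequality to separate the progressions, and expand the product along each. Since $Mp_b\ll\log R$, for small $c$ we obtain
\[
\E e^{cV}\le\prod_b\bigl(1+2R^{-\delta}(e^{cMp_b}-1)\bigr)^{1/M}\le\exp(R^{-\delta/2}\lam).
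\]
Markov's inequality for $e^{cV}-1$ gives $\PP(X\setminus\cG)\ll R^{-\delta/2}e^{-c\lam/4}$.

\underline{Step 2: Discretisation}

Fix $y$, and let $S$ be the set in the proposition. Let $K_b$ be the union of the cells of level $b+\mathbf1$ containing some $\tet$ for which $u(\tet)y$ meets $\Omega_2(\cT_b)$. Throughout $K_b$ the grid $u(\tet)y$ meets $\Omega_3(\cT_b)$, so $K_b\cap S=\emptyset$.

Given $\tet$, write $\tet''=(\tet_3,\dots,\tet_k)$. Let $Q$ be the planar slice, with $\tet''$ fixed, of the cell of level $b$ containing $\tet$. It depends on $b$ only through $(b_1,b_2)$. Let $E_l$ denote averaging in the $l$th coordinate over cells of level $b$. Call $b$ \emph{good} at $\tet$ if
\begin{gather}
\av{f_1f_21_{K_b}}_Q\ge c_0p_b\av{f_1f_2}_Q-p_bR^{-\delta}\qquad\text{for all }f_1,f_2,\label{g1}\\
\av{(E_l1_{K_b})^2}_Q\le p_b^2R^{3\delta}\qquad(1\le l\le k).\label{g2}
\end{gather}
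This depends only on the cell of level $b+\mathbf1$ containing $\tet$. The case $l=1$ of \eqref{g2} implies that $\av{1_{K_b}}_Q\le p_bR^{2\delta}$.

If $\tet\in S$, then $a^{(b)}u(\tet)\pi(y)\in\cG_b^{2\rho}$ for blocks of total weight at least $\lam/2$. For such a block, as $\rho$ is a large negative power of $R$, there is a grid $y'$ obeying \eqref{b1} and \eqref{b2} whose indicators satisfy
\[
H_1(\zeta)\le1_{K_b}(\tet+\zeta)\le H_4(\zeta)\qquad(|\zeta_l|\le3w_l\text{ for all }l).
\]
The slice $Q$ occupies a quarter of $\tet+W$, so $b$ is good. Thus the good blocks have weight at least $\lam/2$ at each $\tet\in S$.

\underline{Step 3: The information available}

Suppose that $\mu(S)=e^{-D}>0$. Let $\tet$ be uniformly distributed on $S$, and write $\E_S$ for the expectation. Let $D_{ij}\in[0,D]$ be the relative entropy of the law of the slice $Q$, for $(b_1,b_2)=(i,j)$, with respect to its law when $\tet$ is uniform on $[0,1]^k$.

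Given $Q$, let $\nu$ be the conditional law of the subslice of level $(i+1,j+1)$. Let $\nu_1,\nu_2$ be its marginals, and let $I_{b,1},I_{b,2}$ be their relative entropies with respect to the uniform law. By the chain rule, $\E_SI_{b,1}=D_{i+1,j}-D_{ij}$ and
\[
\E_SD(\nu\|\nu_1\times\nu_2)=D_{i+1,j+1}-D_{i+1,j}-D_{i,j+1}+D_{ij}.
\]
Since $D_{ij}$ is non-decreasing in each index, telescoping yields
\begin{equation}\label{budget}
\sum_{i,j<J}\E_SD(\nu\|\nu_1\times\nu_2)\le D.
\end{equation}

For $l\ge3$, condition on the intervals of levels $b_1,b_2,b_l$ containing $\tet_1,\tet_2,\tet_l$, and on the exact values of the other coordinates. Let $I_{b,l}$ be the relative entropy, with respect to the uniform law, of the conditional law of the interval of level $b_l+1$ containing $\tet_l$. For every $l\ge1$, the sum of $\E_SI_{b,l}$ over $b_l$ telescopes to at most $D$. By \eqref{pb},
\begin{equation}\label{loss}
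\sum_b p_b\,\frac{1+\E_SI_{b,l}}{\log R}\ll\frac\lam{\log R}+D.
\end{equation}

\underline{Step 4: Separating the blocks in a slice}

This step is vacuous if $k=2$. For $l\ge3$, let $K_{b,l}'\subseteq Q$ be the union of the sets $K_{b'}\cap Q$, over good $b'$ with $(b_1',b_2')=(b_1,b_2)$ and $b_l'<b_l$. Its density in $Q$ is $O(R^{2\delta-1}(\log R)^2)$. \emph{Reject} a good block $b$ if, for some $l\ge3$, the density of $K_b\cap K'_{b,l}$ in $Q$ exceeds $p_bR^{-1/4}$.

Under the conditioning that defines $I_{b,l}$, the planar set $K'_{b,l}$ is fixed, as is the truth of \eqref{g2} for this $l$. If the latter holds, then by Cauchy--Schwarz the density in question has Lebesgue mean at most $p_bR^{-3/8}$ as $\tet_l$ varies. So at most a proportion $R^{-1/8}$ of the intervals of level $b_l+1$ cause rejection on account of $l$. By \eqref{ent} and \eqref{loss}, the rejected blocks have expected weight $O(D+\lam/\log R)$.

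\emph{Retain} the other good blocks. For retained $b$ with the same $(b_1,b_2)$, the sets $(K_b\cap Q)\setminus\bigcup_lK'_{b,l}$ are pairwise disjoint.

\underline{Step 5: The information required}

Regard $\nu_1,\nu_2$ as step densities with respect to normalised Lebesgue measure on the sides of $Q$. Replace them by zero wherever they exceed $R^{\delta/4}$, obtaining $F_1,F_2$. By \eqref{ent},
\[
\av{F_1F_2}_Q\ge1-O\bigl((1+I_{b,1}+I_{b,2})/\log R\bigr).
\]
The disjoint sets from Step 4 are $\nu$-null. Using \eqref{ent}, and then \eqref{g1} with $f_i=R^{-\delta/4}F_i$, we find that
\[
D(\nu\|\nu_1\times\nu_2)\ge\sum_{\substack{b\text{ retained}\\(b_1,b_2)=(i,j)}}p_b\bigl(c_0\av{F_1F_2}_Q-O(R^{-\delta/2})\bigr).
\]
Sum over $i,j$ and take expectations. By \eqref{budget} and \eqref{loss},
\[
D\ge c_0\lam/2-O(D+\lam/\log R).
\]
Therefore $D\gg\lam$, and Proposition \ref{key} is proved.

\section{Vertical lines}

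Let $\ba$ be diophantine. Write $\beta=\alpha_k$ and $\bg=(\bg',\gamma_k)$, and put
\[
\Lam_\beta=u(\ba,\beta)\Z^d,\qquad y_\beta=\Lam_\beta-(0,\bg).
\]
Let $\mu_I$ be normalised Lebesgue measure in $\beta$ on an interval $I\subseteq[0,1]$.

\subsection{From one variable to $k$ variables}

\begin{prop}\label{fibre}
There exists $c_1>0$ with the following property. Let $M$ be large and $\eta=M^{-c_1}$. For each $\bg$ there is a diagonal matrix $A$ of determinant one, with zeroth entry $1/M$ and other diagonal entries at least $1$, such that whenever $\mu(I)\ge\eta$:

(a) $\mu_I(A\Lam_\beta\in F)\ll\PP(F^\eta)+\eta$ for Borel sets $F$ of lattices;

(b) $\mu_I(Ay_\beta\in F)\le\sup_y\mu\{\tet\in[0,1]^k:u(\tet)y\in F^\eta\}+\eta$ for Borel sets $F$ of grids, the supremum being over all grids.
\end{prop}

\begin{proof}
Let $H_0=M^{c_2}$, with $c_2$ small in terms of $k$ and the exponent in \eqref{dio}. Put
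\[
H_m=H_0^{(8k)^m},\qquad\tau=\lfloor\tfrac1{10}\log_2H_0\rfloor,\qquad M_1=2^{-k\tau/d}M,\qquad Q=M_1H_0^{-1/2}.
\]
For $H\in\{H_1,\dots,H_{2k+1}\}$, let $s=H^{-1/(k-1)}$ and
\[
B=\mathrm{diag}(1/M_1,1/s,\dots,1/s,M_1/H).
\]
With $\eta_1=H_0^{-1/5}$, we claim that some such $H$, depending on $\bg$, satisfies
\begin{equation}\label{inv}
\mu_I(By_\beta\in F)\le\mu_{[0,1]}(u(\tet)By_\beta\in F^{\eta_1})+\eta_1
\end{equation}
for all $F$, all $\tet\in[0,1]^k$, and all $I$ with $\mu(I)\ge\eta_1$. We also claim that every $H$ works if $\bg=0$. The coordinate $\tet_k$ merely translates $\beta$ modulo $1$, so we may take $\tet=(\tet',0)$.

\underline{Step 1: Choosing the scale}

For a prime $q\in[Q,2Q]$, put $J=\lfloor q\gamma_k\rfloor$, and define lattices in $\R^k$ and $\R^k\times\R^k$ by
\begin{align*}
\Gamma&=\{(n,nq\ba+p):n\in\Z,\ p\in\Z^{k-1}\},\\
\cL&=\{(n/q,n\ba+p;\,n'/q,n'\ba+p'):n'\equiv Jn\bmod q\}.
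\end{align*}
Let $z(n)\in(\R^k/\Gamma)^2$ be the class of $(n/q,n\ba;Jn/q,Jn\ba)$. Then $z$ is an isomorphism from $\Z/q\Z$ to $\cL/\Gamma^2$. Both $\Gamma$ and $\Gamma^*$ have bounded bases of determinant one, and $\cL^*\subseteq(\Gamma^*)^2$.

If $(j,0)\in\cL^*$ with $j=(j_0,j')$, then $j'\in\Z^{k-1}$ and $j_0/q+j'\cdot\ba\in\Z$. By \eqref{dio}, there is no such $j$ with $0<|j|\le H_{2k+1}$.

Let $V_m$ be the span of the vectors of $\cL^*$ of norm at most $H_m^3$. There exists $m\in[1,2k+1]$ with $V_m=V_{m-1}$. Choose a basis of this space from the vectors of $\cL^*$ of norm at most $H_{m-1}^3$. Their second components are linearly independent, since otherwise Cramer's rule would produce a non-zero $(j,0)\in\cL^*$ with $|j|\ll H_{m-1}^{3k+3}$. Cramer's rule now gives $|j^1|\ll H_{m-1}^{3k}|j^2|$ for $(j^1,j^2)\in V_m$. So, with $H=H_m$,
\begin{equation}\label{gap}
|j^1|\le H^{1/2}|j^2|\qquad\text{for all }(j^1,j^2)\in\cL^*\text{ of norm at most }H^3.
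\end{equation}
If $\bg=0$ then $\cL$ is a direct product, so these vectors have $j^1=0$, and \eqref{gap} holds for every $H$. In general, fix $H$ such that \eqref{gap} holds for a set $\mathcal Q$ of $\gg Q/\log Q$ primes.

\underline{Step 2: Prime denominators}

Put $\phi_0=H/(QM_1)$. Choose $q\in\mathcal Q$, $a\bmod q$, and $\phi\in[\phi_0,2\phi_0]$ uniformly. The $n$th Fourier coefficient of the law of $a/q+\phi$ modulo $1$ is at most $\min(1,1/|n\phi_0|)$ times the proportion of $q\in\mathcal Q$ dividing $n$. The sum of the squares over $n\ne0$ is
\[
\ll\frac1{(\#\mathcal Q)^2}\sum_{q,q'\in\mathcal Q}\frac1{\mathrm{lcm}(q,q')\phi_0}\ll\frac{\log Q}{Q^2\phi_0}\ll H_0^{-1}.
\]
So this law is uniform up to $O(H_0^{-1/2})$ in total variation.

\underline{Step 3: Translation acts as a shear}

Fix $q$ and $\phi$, and define $\iota:\R^k\to\R^d$ by $\iota(r,x')=(qr,x',q\phi r)$. For $z=(z^1,z^2)\in(\R^k/\Gamma)^2$, consider the grid
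\[
Y(z)=\bigcup_{i\in\Z}\Bigl(\iota(z^2+iz^1+\Gamma)+\Bigl(0,-\bg',\frac{J+i}q-\gamma_k\Bigr)\Bigr).
\]
Sorting the points of $y_{a/q+\phi}$ according to the relation $na\equiv J+i\bmod q$ shows that $y_{a/q+\phi}=Y(z(\bar a))$, where $a\bar a\equiv1\bmod q$. The residue $a=0$ is negligible.

On $Y(z)$, the index $i$ is the affine function $i(x)=q(x_k-\phi x_0)+q\gamma_k-J$. Hence $Y(z+\zeta)$ is the image of $Y(z)$ under the map $x\mapsto x+\iota(\zeta^2)+i(x)\iota(\zeta^1)$, which has determinant one. In the coordinates $\tilde x=Bx$, we have
\[
i=-q\phi M_1\tilde x_0+O(HH_0^{-1/2}|\tilde x_k|+1),\qquad q\phi M_1\asymp H,\qquad|B\iota(\zeta^j)|\ll|\zeta^j|/s.
\]
Put $\eta_0=H_0^{-1/4}$ and $\zeta^*=(0,s\tet'/(q\phi M_1))$. It follows that if
\begin{equation}\label{tol}
\zeta^1=\zeta^*+O(s\eta_0/H),\qquad\zeta^2=O(s\eta_0),
\end{equation}
then $u(\tet)BY(z+\zeta)$ is the image of $BY(z)$ under a map within $O(\eta_0)$ of the identity.

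Some $\zeta\in\cL$ satisfies \eqref{tol}. By \eqref{trans} and rescaling, it is enough to check that
\[
\|j^1\cdot\zeta^*\|\ll s\eta_0(|j^1|/H+|j^2|)\qquad((j^1,j^2)\in\cL^*).
\]
For vectors of norm exceeding $H^3$, the right hand side is at least $1$. For the others, use \eqref{gap} and the bound $|\zeta^*|\ll s/H$.

\underline{Step 4: Removing the interval}

Let $E=\{z:BY(z)\in F\}$, and let $E'$ be its $H^{-3}$-neighbourhood. Between $1_E$ and $1_{E'}$ there is a smooth function whose Fourier coefficients have $\ell^1$-norm $O(H^{6k})$. Each character of the torus, composed with $z$, is an additive character modulo $q$. By Weil's bound and completion, the sum of $e(n\bar a/q)$ over an interval of residues is $O(q^{1/2}\log q)$ if $q\nmid n$. Therefore
\[
\#\{a:a/q+\phi\in I+\Z,\ z(\bar a)\in E\}\le\mu(I)\,\#\{n\bmod q:z(n)\in E'\}+O(q^{2/3}).
\]
Translation by $\zeta$ permutes the points $z(n)$. Since $H^{-3}\le s\eta_0/H$, Step 3 shows that it sends $E'$ into $\{z:u(\tet)BY(z)\in F^{\eta_1}\}$. Average over $q$ and $\phi$, and apply Step 2 to both sides. The error is $O(H_0^{-1/2})$, so dividing by $\mu(I)$ gives \eqref{inv}.

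\underline{Step 5: Conclusion}

Put $A=g_\tau B$, and let $c_1$ be small in terms of $c_2$. Apply \eqref{inv} to $g_\tau^{-1}F$ and average over $\tet$, to obtain
\begin{equation}\label{last}
\mu_I(Ay_\beta\in F)\le\int_0^1\mu\{\tet\in[0,1]^k:g_\tau u(\tet)By_\beta\in F^{\eta/2}\}\,d\beta+\eta.
\end{equation}
As $g_\tau u(\tet)=u(2^\tau\tet)g_\tau$, cutting $[0,2^\tau]^k$ into unit cubes proves (b).

For (a), use \eqref{last} with $\bg=0$ and the same $H$. If $B\Lam_\beta$ has a non-zero vector shorter than $\eta$, then $\|n\beta\|\le\eta H/M_1$ for some $n\in[1,M_1]$ with $\max_{i<k}\|n\alpha_i\|\le s$. By a Fej\'er majorant and \eqref{dio}, the number of $n$ satisfying the latter conditions is
\[
\ll s^{k-1}\Bigl(M_1+\sum_{0<|j|\le1/s}\|j\cdot\ba\|^{-1}\Bigr)\ll M_1/H.
\]
So these $\beta$ have measure $O(\eta)$. Lemma \ref{visits}(i), with $\rho=\eta/2$, handles the rest.
\end{proof}

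\subsection{Proof of Theorem \ref{A}}

We may assume that $\psi(n)\le1/(n(\log n)^{k-1})$. Put $\omega_m=10^{-d-1}2^m\psi(2^{m+4})$. Let $\cM$ be the set of integers $m$, exceeding a large constant, such that $5N_0<2^m\le N/10$. Each dyadic range contributes $O(1)$ to $\Sigma$, so by monotonicity
\[
\sum_{m\in\cM}\omega_mm^{k-1}\gg\Sigma(N)-\Sigma(N_0)-O(1).
\]

Let $T$ be a large integer, and apply Proposition \ref{fibre} with $M=2^T$. Put $R=c_1T/(10d)$, so that $\eta=2^{-10dR}$, and let $\cM_T$ consist of the $m\in\cM$ with
\[
5kR/(4d)\le m-T\le7kR/(4d).
\]
Let $\cT$ be the set of $t\in\Z^d$ such that
\[
m:=T-t_0\in\cM_T,\qquad\omega_m/2<\eps_t\le\omega_m,\qquad\eps_t\ge R^{-d},\qquad v(t)\in[R,2R]^k.
\]
It satisfies the hypotheses of Proposition \ref{key}. Each $m\in\cM_T$ with $\omega_m\ge2R^{-d}$ accounts for $\gg R^{k-1}$ elements, because $\sum_lv_l(t)=d(m-T)+O(\log R)$. So the total weight $\lam_T$ satisfies
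\[
R\gg\lam_T\gg\sum_{m\in\cM_T}\omega_mm^{k-1}-O(1/T).
\]

A point of $Ay_\beta$ in $\Omega_5(\cT)$ gives an integer $n\in[2^m/5,10\cdot2^m]$ with $n\prod_i\|n\alpha_i-\gamma_i\|\le10^d\omega_m$, and hence a solution to \eqref{main}. Let $U_T$ be the union of the dyadic intervals of length $2^{-3T}$ which meet $\cF(N_0,N)$. Moving $\beta$ by $M^{-3}$ moves $Ay_\beta$ by $O(1/M)$, so $Ay_\beta$ avoids $\Omega_4(\cT)$ for all $\beta\in U_T$.

Let $\mu(I)\ge\eta$, and let $\cG$ be as in Proposition \ref{key}. By Proposition \ref{fibre}(a),
\[
\mu_I(A\Lam_\beta\notin\cG^\eta)\ll R^{-\delta/2}e^{-c\lam_T}+\eta.
\]
By Propositions \ref{fibre}(b) and \ref{key}, the remaining points of $U_T$ have $\mu_I$-measure at most $e^{-c\lam_T}+\eta$. As $\lam_T\ll R$, for small $c$ we conclude that
\begin{equation}\label{step}
\mu_I(U_T)\le(1+O(T^{-\delta/2}))e^{-c\lam_T}.
\end{equation}

The sets $\cM_T$ cover $\cM$ as $T$ runs through the integer parts of a geometric progression with ratio close to $1$. Split this progression into $O(1)$ subsequences in which consecutive terms satisfy $c_1T'\ge3T$. Along one of them, $\sum\lam_T\gg\Sigma(N)-\Sigma(N_0)-O(1)$. Each $U_T$ is a union of dyadic intervals to which \eqref{step} applies at the next scale. Multiplying the estimates \eqref{step} proves the theorem. \qed

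\subsection{Proof of Theorem \ref{B}}

Fix $N_0$, let $r$ be small, and put $N=r^{-1/3}$. Moving $\beta$ and $\bg$ by at most $r$ changes the left hand side of \eqref{main} by at most $N^{-3/2}$, for $n\le N$. Replacing $\psi$ by $\max(\psi-N^{-3/2},0)$ changes $\Sigma(N)$ by $O(1)$. Apply Theorem \ref{A} to this function. We find that the union of the sets $\cF(N_0,N)$, over all $\bg$ in a ball of radius $r$, can be covered by
\begin{equation}\label{cover}
O_{N_0}\bigl(r^{-1}\exp(-c\Sigma(r^{-1/3}))\bigr)=O_{N_0}(r^{-1}G(r)^{-3})
\end{equation}
intervals of radius $r$.

Now cover $E$ by balls of arbitrarily small radii $r_j$, with $\sum_jG(r_j)^{-1}$ bounded. The $\beta\in[0,1]$ for which some $\bg\in E$ admits no solution $n>N_0$ then have a cover of total weight $\ll\sum_jG(r_j)^{-2}$. This tends to $0$, since $G(r)\to\infty$. Take the union over $N_0$ and over integer translates. \qed

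\section{Sharpness}

In this section we prove Theorem \ref{C}. As $\xi$ is non-decreasing, we have $\Sigma(N^3)\ll\Sigma(N)$. The upper bound for the measure in (i) is Theorem \ref{A}. For the null case of (ii), apply \eqref{cover} to $\eps\psi$, along a sequence of $r$ with $f(r)\le r\exp(o(\Sigma(1/r)))$. Then take a countable union over $\eps$ and $N_0$.

For the lower bounds we may replace $\xi(n)$ by $\min(\xi(n),(\log n)^2)$. This increases $\psi$, preserves the hypotheses, and changes $\Sigma$ by $O(1)$. Note also that \eqref{xi} forces $\xi(n)/\log\log n\to\infty$.

\subsection{Properties of the fibre}

Put $K=d(2k+3)$, $\psi_0(n)=1/(n(\log n)^{k+2})$, and
\[
\Phi(n)=\frac{\psi(n)}{\prod_{i<k}\|n\alpha_i-\gamma_i\|},\qquad\Phi_0(n)=\frac{\psi_0(n)}{\prod_{i<k}\|n\alpha_i\|}.
\]
Let $\Phi^*(n)=\Phi(n)$ if $(\log n)^{-2K}\le\Phi(n)\le1$, and $\Phi^*(n)=0$ otherwise. Let $Y_m$ be the sum of $\Phi^*(n)$ over $2^m\le n<2^{m+1}$.

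\begin{lemma}\label{typical}
In each of the situations in Theorem \ref{C}, we have $\Phi(n)\le1$ for large $n$, and
\[
\sum_n\Phi_0(n)<\infty,\qquad\sum_{m\le v}Y_m=o(\Sigma(2^v)),\qquad\sum_{|m-v|\le5K\log v}Y_m=o(1).
\]
\end{lemma}

\begin{proof}
Fix $\bg'$, and let $\ba$ be uniform on $[0,1]^{k-1}$. For $x\le1$, the probability that $\Phi(n)>x$ is $O(1/(xn\xi(n)\log n))$, so the first assertion holds almost surely. The second follows because $\min(1,\Phi_0(n))$ has mean $O(1/(n(\log n)^3))$. The mean of $Y_m$ is
\begin{equation}\label{Ym}
O\Bigl(\frac{\log m}{m\xi(2^m)}\Bigr).
\end{equation}
Since $\Sigma(2^m)\gg m/\xi(2^m)$, the series $\sum Y_m/\Sigma(2^m)$ converges almost surely, and Kronecker's lemma gives the third assertion. Under the extra convergence hypothesis, $\sum Y_m$ itself converges almost surely, which gives the fourth.

If $\bg'$ is also uniformly random, then the $\Phi^*(n)$ are pairwise independent, with variances $O(1/(n\xi(n)\log n))$. Divide the indices $m$ into consecutive ranges of length $\asymp\log m$. The centred sums of $Y_m$ over these ranges are almost surely square-summable, and their means tend to $0$. This gives the fourth assertion again.

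Finally, if $\alpha_1$ is badly approximable, then $O(N\rho)$ integers $n\in[1,N]$ satisfy $\|n\alpha_1\|\le\rho$. So when $k=2$ and $\gamma_1=0$ we have $\Phi(n)\to0$ and $\sum\Phi_0(n)<\infty$, and $Y_m$ itself is bounded by \eqref{Ym}.
\end{proof}

\subsection{A Cantor construction}

Fix $c_0\in(0,1]$ with $c_0\sum\Phi_0(n)\le1/100$. Let $\eps\in(0,1]$, and let $n_0$ be large. Implied constants may now depend on the fibre and on $c_0$, but not on $\eps$. We avoid two families of open sets:
\begin{align*}
\{\beta:\|n\beta\|<r(n)\},&\qquad r(n)=c_0\Phi_0(n),\quad n\ge1;\\
\{\beta:\|n\beta-\gamma_k\|<r(n)\},&\qquad r(n)=\eps\Phi(n),\quad n>n_0.
\end{align*}
The first family is there to keep certain Bohr sets from being too large. The \emph{level} of such a set is the integer $v$ with $2^{-v}\le r(n)/n<2^{1-v}$. If $v$ is large, then $2^{(v-1)/3}\le n\le2^v$.

Let $A_v$ be the union of the dyadic intervals of length $2^{-v}$ meeting a set of level $v$. Put $S_v=[0,1)\setminus\bigcup_{u\le v}A_u$ and $\ell=\ell(v)=\lceil K\log_2v\rceil$.

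\begin{lemma}\label{local}
There are $x_v\ge0$ such that, for large $v$, the density of $A_v$ in any dyadic interval $I\subseteq S_{v-\ell}$ of length $2^{\ell-v}$ is at most $x_v$, and
\[
\sum_{v-\ell<u\le v}x_u=o(1),\qquad\sum_{u\le v}x_u\le(C\eps+o(1))\Sigma(2^v).
\]
The $x_v$ do not depend on $n_0$.
\end{lemma}

\begin{proof}
A set of level $v$ with $n>2^{v-\ell}$ contributes density $O(r(n))$, by periodicity. It has $r(n)>2^{-\ell}$, so if it belongs to the second family then $r(n)\le\Phi^*(n)$. Lemma \ref{typical} shows that these contributions are acceptable.

Each of the other sets contributes density $O(2^{-\ell})$, and we must count those which contribute at all. Fix one family, and let $\psi^*$ be $c_0\psi_0$ or $\eps\psi$ accordingly; for the first family read $\bg=0$ below. Suppose that $N\le n<2N$, where $N\le2^{v-\ell}$ is a power of two, and fix $\beta\in I$. A contributing $n$ satisfies
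\[
\prod_{i<k}\|n\alpha_i-\gamma_i\|\le\psi^*(N)2^v/N,\qquad\|n\beta-\gamma_k\|\ll\rho_k:=N2^{\ell-v}.
\]
The first region is covered by $O(v^{k-2})$ boxes $\|n\alpha_i-\gamma_i\|\le\rho_i$, with $\rho_i\le1$ and
\[
V:=N\rho_1\cdots\rho_k\ll N\psi^*(N)2^\ell.
\]
On taking differences, it suffices to count points of $\Lam_\beta$ in a bounded dilate of $[-N,N]\times\prod_{i\le k}[-\rho_i,\rho_i]$.

Let $\lam_1\le\dots\le\lam_d$ be the successive minima for this box. We claim that $\lam_1\ge1$ or $\lam_1^dV\ge c_0v^{-k-2}$. Otherwise, a shortest vector has zeroth coordinate $\pm n'$ with $1\le n'\le\lam_1N$, and
\[
c_0\Phi_0(n')\ge\frac{c_0v^{-k-2}}{\lam_1^kN\rho_1\cdots\rho_{k-1}}>\lam_1\rho_k\ge\max(\|n'\beta\|,\,n'2^{\ell-v}).
\]
Then $\beta$ lies in a set of the first family of level at most $v-\ell$, a contradiction.

By Minkowski's second theorem, the number of points is therefore
\[
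\ll\prod_i(1+1/\lam_i)\ll V+1+(v^{k+2}V)^{k/d}\ll2^\ell\bigl(N\psi^*(N)+v^{-k-1}\bigr).
\]
Sum over the boxes, the $O(v)$ values of $N$, and the two families. The resulting density is $O(\eps/\xi(\lceil2^{v/4}\rceil)+v^{-2})$. This too is acceptable, as $\xi(n)/\log\log n\to\infty$.
\end{proof}

\subsection{Completing the proof}

Choose $v_0$ so that Lemma \ref{local} applies for $v>v_0$, with its first sum at most $1/100$. Take $n_0>2^{v_0}$. Only the first family has sets of level at most $v_0$, so $\mu(S_{v_0})\ge9/10$. We claim that
\begin{equation}\label{PS}
\mu(S_v)\ge(1-2x_v)\mu(S_{v-1})\qquad(v>v_0).
\end{equation}
Indeed, the earlier cases imply that $\mu(S_{v-1})\ge\mu(S_{v-\ell})/2$, whence
\[
\mu(A_v\cap S_{v-1})\le x_v\mu(S_{v-\ell})\le2x_v\mu(S_{v-1}).
\]
With $\eps=1$ we obtain $-\ln\mu(S_v)\ll\Sigma(2^v)$. Since $S_v\subseteq\cF(N_0,N)$ when $N_0\ge n_0$ and $2^v\ge2N^3$, this proves (i).

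Finally, suppose that $f(r)\ge r\exp(\kappa\Sigma(1/r))$ for small $r$, where $\kappa>0$, and assume for a contradiction that $\cH^f(\mathrm{Mad}(\psi))<\infty$. Choose $\eps$ so small that, for some $c'>0$ and all $v$,
\[
\tfrac12\exp\Bigl(-4\sum_{u\le v}x_u\Bigr)\ge c'\exp(-\kappa\Sigma(2^v)/2).
\]
Cover $\mathrm{Mad}(\psi)$ by small open balls of bounded total weight. Cover each ball, of radius $r$, by three dyadic intervals of length in $[r,2r)$. Let $M_v$ be the number of these intervals of length $2^{-v}$, and put
\[
y_v=M_v2^{-v}\exp(\kappa\Sigma(2^v)/2)/c'.
\]
Since $\Sigma\to\infty$, we have $\sum y_v\le1/100$ and $M_v=0$ for $v\le v_0$, provided that the balls are small enough.

Repeat the construction, removing these $M_v$ intervals as well at level $v$, to obtain sets $S_v'\subseteq S_v$. Lemma \ref{local} still applies. The argument for \eqref{PS} now gives, by simultaneous induction,
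\[
\mu(S_v')\ge(1-2x_v-y_v)\mu(S_{v-1}'),\qquad\mu(S_v')\ge c'\exp(-\kappa\Sigma(2^v)/2).
\]
So the closures of the $S_v'$ have a common point. It avoids the second family of open sets, and hence lies in $\mathrm{Mad}(\psi)$. It also avoids every ball of the cover. This contradiction completes the proof of Theorem \ref{C}. \qed

\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{Deterministic simulation in LOGSPACE}, Proc. 19th ACM STOC (1987), 132--140.
\bibitem{Bad} D. Badziahin, \emph{On multiplicatively badly approximable numbers}, Mathematika \textbf{59} (2013), 31--55.
\bibitem{BHV} V. Beresnevich, A. Haynes and S. Velani, \emph{Sums of reciprocals of fractional parts and multiplicative Diophantine approximation}, Mem. Amer. Math. Soc. \textbf{263} (2020).
\bibitem{BM} Y. Bugeaud and N. Moshchevitin, \emph{Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 215--226.
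\bibitem{Cas} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1997.
\bibitem{Cho} S. Chow, \emph{Bohr sets and multiplicative diophantine approximation}, Duke Math. J. \textbf{167} (2018), 1623--1642.
\bibitem{CT19} S. Chow and N. Technau, \emph{Higher-rank Bohr sets and multiplicative diophantine approximation}, Compos. Math. \textbf{155} (2019), 2214--2233.
\bibitem{CT} S. Chow and N. Technau, \emph{Littlewood and Duffin--Schaeffer-type problems in diophantine approximation}, Mem. Amer. Math. Soc. \textbf{296} (2024).
\bibitem{CY} S. Chow and L. Yang, \emph{Effective equidistribution for multiplicative Diophantine approximation on lines}, Invent. Math. \textbf{235} (2024).
\bibitem{EK} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. \textbf{56} (2003), 1184--1221.
\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006), 513--560.
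\bibitem{FK} R. Fregoli and D. Kleinbock, \emph{On multiplicatively badly approximable vectors}, arXiv:2211.04523.
\bibitem{Gal} P. X. Gallagher, \emph{Metric simultaneous diophantine approximation}, J. Lond. Math. Soc. \textbf{37} (1962), 387--390.
\bibitem{GV} A. Gorodnik and P. Vishe, \emph{Simultaneous Diophantine approximation---logarithmic improvements}, arXiv:1601.03525.
\bibitem{HSSZ} M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.
\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.
\bibitem{LTZ} Q. Li, B. Tan and Q.-L. Zhou, \emph{Inhomogeneous fiber refinement of Gallagher's theorem}, arXiv:2611.01781.
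\bibitem{Mos} N. Moshchevitin, \emph{On certain Littlewood-like and Schmidt-like problems in inhomogeneous Diophantine approximations}, Dal'nevost. Mat. Zh. \textbf{12} (2012), 237--254.
\bibitem{OAI} OpenAI, \emph{The weak inhomogeneous Duffin--Schaeffer conjecture}, preprint (2026), github.com/openai/math.
\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.
\bibitem{Rog} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.
\bibitem{Sha} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. \textbf{173} (2011), 543--557.
\bibitem{Str} A. Str\"ombergsson, \emph{An effective Ratner equidistribution result for $\mathrm{SL}(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015), 843--902.
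\bibitem{Szu} P. Sz\"usz, \emph{\"Uber die metrische Theorie der Diophantischen Approximation}, Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 177--193.
\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.
\bibitem{Yu} H. Yu, \emph{On the metric theory of multiplicative Diophantine approximation}, arXiv:2010.09004.
\end{thebibliography}
\end{document}
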